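\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}
\newcommand{\Prof}{\mathsf{Prof}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Alg}[1]{\mathsf{Alg}_{\mathrm{#1}}}
\newcommand{\hc}{\odot}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rar}{\Rightarrow}
\newcommand{\brar}{\nrightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Nat}{\mathrm{Nat}}

\title{Algebraic Kan extensions over non-exact double monads}
\author{Claude}
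\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koudenburg's theorem on lifting Kan extensions to the lax algebras of a normal oplax double monad $T$ assumes that the unit and the multiplication of $T$ are exact and, for pointwise extensions, that the compositors of $T$ are invertible. We prove it with no hypothesis on the unit, with only a cancellation property for the multiplication, and with epimorphic compositors. Finite counterexamples show that neither remaining hypothesis can be dropped, and we prove that each is necessary as well as sufficient within a large family of monads on triples of profunctors. For an arbitrary $T$ we also characterise the complete pseudo algebras for which all right Kan extensions of colax morphisms lift.
\end{abstract}

\section{Introduction}
The Kan extension of a monoidal functor often inherits a monoidal structure, with which it becomes a Kan extension among monoidal functors. Criteria for this, and for other kinds of algebraic structure, have been given by Getzler \cite{Ge}, Melli\`es and Tabareau \cite{MT}, Koudenburg \cite{K15,K19}, Weber \cite{We}, and Fritz and Perrone \cite{FP}.

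Our starting point is the main result of \cite{K15}, its Theorem 5.7. Let $T=(T,\mu,\eta)$ be a normal oplax double monad on a double category $\K$. Write $\Alg w(T)$ for the double category of lax $T$-algebras whose vertical morphisms are colax, lax or pseudo, according as $\mathrm w=\mathrm c$, $\mathrm l$ or $\mathrm{ps}$. Consider morphisms $J\colon A\brar B$ and $d\colon B\to M$ in $\Alg w(T)$, and a cell $\eps$ that defines the right Kan extension of $d$ along $J$ in $\K$. With $m$ the structure map of $M$ and $\bar J$ the structure cell of $J$, the theorem relates three conditions:
\begin{enumerate}
\item[(p)] $1_m\circ T\eps$ defines a right Kan extension in $\K$;
\item[(e)] $\eps\circ\bar J$ defines a right Kan extension in $\K$;
\item[(l)] $\eps$ lifts uniquely to a cell $J\Rar 1_M$ of $\Alg w(T)$ with vertical target $d$, and this lift defines a right Kan extension in $\Alg w(T)$.
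\end{enumerate}
Their \emph{pointwise forms} are obtained by asking all Kan extensions, including that defined by $\eps$, to be pointwise.

The theorem assumes that all cells $\eta_J$ and $\mu_J$ are right exact, and in the pointwise case that $T$ is a pseudo double monad. This already excludes the monad for finite products (Example~\ref{ex:products}). Our main result removes the first assumption and weakens the other two. `Semi-exactness' is what remains of exactness when one keeps the uniqueness of factorisations and discards their existence (Definition~\ref{def:semi}).

\begin{theorem}[Special case of Theorem~\ref{thm:main}]\label{thm:intro}
Let $T$ be a normal oplax double monad, and suppose that $\mu_J$ is right semi-exact.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $\mathrm w=\mathrm c$, condition \textup{(p)} implies \textup{(l)}.
\item For $\mathrm w=\mathrm l$, condition \textup{(e)} implies \textup{(l)}.
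\item For $\mathrm w=\mathrm{ps}$, each of \textup{(p)}, \textup{(e)} and \textup{(l)} follows from the other two.
\end{enumerate}
The same holds for the pointwise forms if $\mu_J$ is pointwise right semi-exact and the compositors of $T$ are epimorphisms.
\end{theorem}

By horizontal duality all our results have counterparts for left Kan extensions and colax algebras.

One would most like to have this theorem with no hypothesis on $T$ at all. We show that this is false. Without semi-exactness all three parts fail, for strict algebras made of categories with at most two morphisms (Example~\ref{ex:mu}). Without epimorphic compositors all three pointwise parts fail, even for an exact monad on an equipment with opcartesian tabulations (Example~\ref{ex:support}). The latter example shows that Remark~5.8 of \cite{K15} is incorrect as stated.

Moreover, the two hypotheses are optimal in the following sense. Any double transformation $\nu$ between normal pseudo double endofunctors of $\Prof$ occurs as the only non-trivial summand of the multiplication of a double monad $T_\nu$. The pointwise conclusions hold for $T_\nu$ \emph{if and only if} its multiplication is pointwise right semi-exact (Theorem~\ref{thm:necessity}). Proposition~\ref{prop:compositors} is a similar equivalence for compositors. We do not claim that the hypotheses are necessary for every individual monad.

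We now compare with earlier work. The construction of the lifted structure is that of \cite{K15}. Its proof uses exactness and compositors only to cancel them, so that the two weakenings are implicit in it. The removal of the hypothesis on $\eta$ needs a new argument. For pseudo algebras it is immediate, because their unitors are invertible. For lax algebras we show that the required instance of exactness is a \emph{consequence} of (p), or of (e). Theorem~7.8 of \cite{K19} extends the theorem of \cite{K15} to augmented virtual double categories, still with exactness conditions on both unit and multiplication; see Remark~\ref{rem:virtual}. Theorem~7.7 of \cite{K19} treats algebras whose coherence cells point the other way, and uses a second preservation condition, on $T^2\eps$; see Remark~2.2 of \cite{FP}. The results of \cite{Ge,MT,We,FP} concern pseudo algebras only. The pattern of a weak Beck-Chevalley condition on $\mu$ with none on $\eta$ also occurs in the theory of weak distributive laws \cite{Ga}.

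In \S2 we rephrase Kan extensions in terms of a $2$-category of cells, and in \S3 we identify horizontal $T$-morphisms with lax algebras in that $2$-category. The main theorem is proved in \S4, together with a converse to its part (a) that needs no exactness (Theorem~\ref{thm:converse}). The counterexamples and the necessity results form \S5.

\section{Kan extensions in double categories}
We follow the conventions of \cite{K15}. Vertical composition is written $\circ$, horizontal composition is written $\hc$ in diagrammatic order, and associators and unitors are suppressed. A cell $\phi\colon J\Rar K$ has vertical source $L\phi$ and vertical target $R\phi$. Objects, vertical morphisms and vertical cells form a $2$-category $V(\K)$. In any $2$-category we use juxtaposition for composition of morphisms and for whiskering, and a dot for vertical composition of $2$-cells. Thus $\beta\cdot\alpha=\alpha\hc\beta$ in $V(\K)$.

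\subsection{The $2$-category of cells.}
Up to transposition the following construction appears in \cite{MSV}.

\begin{definition}
The $2$-category $W(\K)$ has the horizontal morphisms of $\K$ as objects and the cells of $\K$ as morphisms, composed by $\circ$. A $2$-cell $\alpha\colon\phi\Rar\psi$ between $\phi,\psi\colon J\to K$ is a pair of vertical cells $L\alpha\colon L\phi\Rar L\psi$ and $R\alpha\colon R\phi\Rar R\psi$ such that
\[ \phi\hc R\alpha=L\alpha\hc\psi. \]
Such pairs are composed and whiskered coordinatewise, which is well defined by the interchange law.
\end{definition}

We obtain $2$-functors $L,R\colon W(\K)\to V(\K)$, and parallel $2$-cells are equal if their images under $L$ and $R$ are. We write $W(\phi,\psi)$ and $V(f,g)$ for sets of $2$-cells.

A normal oplax double functor $F$ preserves horizontal units strictly and has natural compositors $F_\hc\colon F(H\hc J)\Rar FH\hc FJ$. By its unit axioms, $F(\phi\hc\psi)=F\phi\hc F\psi$ whenever $\phi$ or $\psi$ is vertical. It therefore induces a $2$-functor $W(F)$. Likewise double transformations induce $2$-natural transformations.

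\subsection{Right Kan cells.}
The first two notions below are those of Definition 2.17 of \cite{K15}.

\begin{definition}
Let $J\colon A\brar B$ and let $\eps\colon J\Rar1_M$ be a cell with $L\eps=r$ and $R\eps=d$.
\begin{enumerate}[label=-]
\item We call $\eps$ \emph{right Kan}, and say that it defines $r$ as the right Kan extension of $d$ along $J$, if each $\phi\colon J\Rar1_M$ with $R\phi=d$ equals $\alpha\hc\eps$ for a unique vertical cell $\alpha$.
\item We call $\eps$ \emph{pointwise right Kan} if, for all $H\colon C\brar A$, each $\phi\colon H\hc J\Rar1_M$ with $R\phi=d$ equals $\phi'\hc\eps$ for a unique $\phi'\colon H\Rar1_M$.
\item We call $\eps$ \emph{cancellable} if $\alpha\hc\eps=\alpha'\hc\eps$ implies $\alpha=\alpha'$, for vertical cells $\alpha$ and $\alpha'$.
\end{enumerate}
\end{definition}

Each of these properties implies the next.

\begin{lemma}\label{lem:kan}
A cell $\eps\colon J\Rar1_M$ is right Kan (respectively cancellable) if and only if
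\[ R\colon W(\phi,\eps)\to V(R\phi,R\eps) \]
is bijective (respectively injective) for every $\phi\colon J\Rar1_M$. All three properties are invariant under invertible $2$-cells of $W(\K)$. A $2$-cell $\alpha$ between right Kan cells is invertible as soon as $R\alpha$ is.
\end{lemma}
\begin{proof}
The fibre over $\beta$ is the set of vertical cells $\alpha$ with $\alpha\hc\eps=\phi\hc\beta$. This gives `only if', and taking $\beta=\id$ gives `if'. A cell isomorphic to $\eps$ has the form $\alpha^{-1}\hc\eps\hc\beta$ with $\alpha$ and $\beta$ invertible, so factorisations through it correspond to factorisations through $\eps$. For the last assertion, lift $(R\alpha)^{-1}$ along $R$. Both composites of this lift with $\alpha$ lie over identities, hence are identities.
\end{proof}

\begin{example}\label{ex:prof}
In the double category $\Prof$ of small categories and profunctors, a cell $\eps\colon J\Rar1_M$ is a natural family of maps $\eps(u)\colon rx\to dy$, one for each $u\in J(x,y)$. It is pointwise right Kan precisely if, for each $x$, these maps form a limit cone over the category of elements of $J(x,-)$; see Proposition~2.24 of \cite{K15}.

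In particular unit cells $1_f$ are pointwise right Kan, and so is any cell for which $r$ and $d$ are constant at a terminal object. A cell $J+J'\Rar1_M$, out of a sum $J+J'\colon A+A'\brar B+B'$, has any one of the three properties precisely if both its restrictions do. In a power of $\Prof$ all three properties are tested coordinatewise.
\end{example}

\subsection{Semi-exact cells.}
Consider a cell $\phi\colon J\Rar K$, where $K\colon C\brar D$, and a morphism $k\colon D\to M$. In \cite{K15}, $\phi$ is called (pointwise) right $k$-exact if $\gamma\circ\phi$ is (pointwise) right Kan for every (pointwise) right Kan cell $\gamma\colon K\Rar1_M$ with $R\gamma=k$.

\begin{definition}\label{def:semi}
We call $\phi$ \emph{(pointwise) right $k$-semi-exact} if $\gamma\circ\phi$ is cancellable for all such $\gamma$. As for exactness, we omit $k$ if this holds for all $k$.
\end{definition}

\begin{example}\label{ex:wbc}
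Let $\phi\colon J\Rar K$ be a cell of $\Prof$ with $L\phi=f$ and $R\phi=g$. We say that $\phi$ satisfies the \emph{weak Beck-Chevalley condition} if each $u\in K(fx,z)$ has the form $v\,\phi(u')$, with $u'\in J(x,y)$ and $v\colon gy\to z$. Such a cell is pointwise right semi-exact. Indeed, for pointwise right Kan $\gamma$ and fixed $x$, the maps $\gamma(u)=k(v)\circ\gamma(\phi u')$ are jointly monic, and hence so are the maps $\gamma(\phi u')$.
\end{example}

\section{Eilenberg-Moore double categories}

\subsection{Lax algebras.}
Let $T$ be a $2$-monad. A \emph{lax algebra} $(A,a,\bar a,\hat a)$ consists of $a\colon TA\to A$ and $2$-cells $\bar a\colon a\,Ta\Rar a\mu_A$ and $\hat a\colon\id\Rar a\eta_A$, satisfying $\bar a\,T\mu_A\cdot a\,T\bar a=\bar a\mu_{TA}\cdot\bar a\,T^2a$ and
\begin{equation}\label{eq:unit}
\bar a\eta_{TA}\cdot\hat aa=\id_a,\qquad \bar a\,T\eta_A\cdot a\,T\hat a=\id_a.
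\end{equation}
It is \emph{pseudo} if $\bar a$ and $\hat a$ are invertible. A \emph{lax morphism} $f\colon A\to C$ carries a $2$-cell $\bar f\colon c\,Tf\Rar fa$ satisfying the associativity and unit axioms
\begin{equation}\label{eq:lax}
f\bar a\cdot\bar f\,Ta\cdot c\,T\bar f=\bar f\mu_A\cdot\bar c\,T^2f,\qquad \bar f\eta_A\cdot\hat cf=f\hat a.
\end{equation}
A \emph{colax morphism} carries $\bar f\colon fa\Rar c\,Tf$ satisfying
\begin{equation}\label{eq:colax}
\bar c\,T^2f\cdot c\,T\bar f\cdot\bar f\,Ta=\bar f\mu_A\cdot f\bar a,\qquad \bar f\eta_A\cdot f\hat a=\hat cf.
\end{equation}
A \emph{pseudo morphism} is a lax morphism with $\bar f$ invertible. An \emph{algebra $2$-cell} $\alpha\colon f\Rar g$ satisfies $\bar g\cdot c\,T\alpha=\alpha a\cdot\bar f$ in the lax case, and $c\,T\alpha\cdot\bar f=\bar g\cdot\alpha a$ in the colax case.

If $M$ is a pseudo algebra then any $g\colon X\to M$ induces a colax morphism $g^\sharp=m\,Tg$ out of the free algebra $TX$, with structure $\bar m^{-1}T^2g$. The following property is standard.

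\begin{lemma}\label{lem:free}
For each colax morphism $s\colon TX\to M$ into a pseudo algebra, $\alpha\mapsto\hat m^{-1}g\cdot\alpha\eta_X$ is a bijection from algebra $2$-cells $s\Rar g^\sharp$ to $2$-cells $s\eta_X\Rar g$.
\end{lemma}
\begin{proof}
An algebra $2$-cell satisfies $\alpha\mu_X=\bar m\,T^2g\cdot m\,T\alpha\cdot\bar s$. Whiskering with $T\eta_X$ and using \eqref{eq:unit} gives $\alpha=m\,T\beta\cdot\bar s\,T\eta_X$, where $\beta$ is the image of $\alpha$. This proves injectivity.

Given any $\beta$, define $\alpha$ by this formula. The factor $\bar s\,T\eta_X\colon s\Rar(s\eta_X)^\sharp$ is an algebra $2$-cell, by the associativity axiom for $s$ whiskered with $T^2\eta_X$. The factor $m\,T\beta$ is one by interchange. Finally the unit axiom for $s$ gives $\alpha\eta_X=m\eta_M\beta\cdot\hat ms\eta_X=\hat mg\cdot\beta$.
\end{proof}

\subsection{Horizontal $T$-morphisms as lax algebras.}
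From now on $T$ is a normal oplax double monad on $\K$. It induces $2$-monads $V(T)$ and $W(T)$, with which $L$ and $R$ commute. We recall $\Alg w(T)$ from Section~3 of \cite{K15}. Its objects are the lax $V(T)$-algebras, and its vertical morphisms are their morphisms of type $\mathrm w$. A \emph{horizontal $T$-morphism} is a morphism $J\colon A\brar B$ with a cell $\bar J\colon TJ\Rar J$, with vertical sides $a$ and $b$, such that
\begin{equation}\label{eq:hor}
(\bar J\circ T\bar J)\hc\bar b=\bar a\hc(\bar J\circ\mu_J),\qquad \id_J\hc\hat b=\hat a\hc(\bar J\circ\eta_J).
\end{equation}
A cell $\phi\colon J\Rar K$ with vertical sides $f$ and $g$ is a \emph{$T$-cell} if
\begin{equation}\label{eq:tcell}
(\bar K\circ T\phi)\hc\bar g=\bar f\hc(\phi\circ\bar J)\qquad\text{or}\qquad(\phi\circ\bar J)\hc\bar g=\bar f\hc(\bar K\circ T\phi),
\end{equation}
in the lax and colax case respectively. The structure cell of $H\hc J$ is $(\bar H\hc\bar J)\circ T_\hc$, and that of $1_M$ is $1_m$.

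\begin{proposition}\label{prop:W}
The $2$-category $W(\Alg w(T))$ is that of lax $W(T)$-algebras, their morphisms of type $\mathrm w$, and algebra $2$-cells.
\end{proposition}
\begin{proof}
Equations \eqref{eq:hor} say that $(\bar a,\bar b)$ and $(\hat a,\hat b)$ are $2$-cells $\bar J\,T\bar J\Rar\bar J\mu_J$ and $\id\Rar\bar J\eta_J$ of $W(\K)$. Equations \eqref{eq:tcell} say that $(\bar f,\bar g)$ is a $2$-cell between $\bar K\,T\phi$ and $\phi\bar J$, in the appropriate direction. The axioms for algebras, morphisms and algebra $2$-cells are equations between $2$-cells, so they hold in $W(\K)$ precisely if their images under $L$ and $R$ do.
\end{proof}

Regarded as lax $W(T)$-algebras, $J$ and $1_M$ will be written $(J,j,\bar\jmath,\hat\jmath)$ and $(N,n,\bar n,\hat n)$. So $j=\bar J$, $N=1_M$ and $n=1_m$. Condition (p) says that $n\,T\eps$ is right Kan, and (e) says that $\eps j$ is.

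\section{Lifting algebraic Kan extensions}
The following proposition replaces exactness of the unit. Its proof exhibits the universal property of $\gamma\eta_J$ as a retract of that of $\gamma$.

\begin{proposition}\label{prop:unit}
Let $M$ be a lax $T$-algebra, $N=1_M$, and $\gamma\colon TJ\to N$ a right Kan cell. Suppose that there is a $2$-cell $\tau\colon n\,T\gamma\Rar\gamma\mu_J$ in $W(\K)$ such that the $R$-image of
\[ \tau\eta_{TJ}\cdot\hat n\gamma\colon\gamma\Rar\gamma \]
is an identity. Then $\gamma\eta_J$ is right Kan.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:kan} the displayed $2$-cell is itself an identity. Put $\delta=\gamma\eta_J$ and $\kappa=\tau\,T\eta_J\colon n\,T\delta\Rar\gamma$. Whiskering the displayed $2$-cell with $\eta_J$, and using $\eta_{TJ}\eta_J=T\eta_J\,\eta_J$, we find
\begin{equation}\label{eq:kappa}
\kappa\eta_J\cdot\hat n\delta=\id_\delta.
\end{equation}
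Given $\phi\colon J\to N$, define
\[ W(\phi,\delta)\xrightarrow{\ \Phi\ }W(n\,T\phi,\gamma)\xrightarrow{\ \Psi\ }W(\phi,\delta) \]
by $\Phi\alpha=\kappa\cdot n\,T\alpha$ and $\Psi\xi=\xi\eta_J\cdot\hat n\phi$. By $2$-naturality of $\eta$, interchange and \eqref{eq:kappa},
\[ \Psi\Phi\alpha=\kappa\eta_J\cdot n\eta_N\alpha\cdot\hat n\phi=\kappa\eta_J\cdot\hat n\delta\cdot\alpha=\alpha. \]
The same formulas, with $R\kappa$, $m$, $\hat m$ and $R\phi$ in place of $\kappa$, $n$, $\hat n$ and $\phi$, define maps
\[ V(R\phi,R\delta)\to V(m\,TR\phi,R\gamma)\to V(R\phi,R\delta). \]
Their composite is the identity by the same calculation, and $R$ intertwines them with $\Phi$ and $\Psi$. So $R\colon W(\phi,\delta)\to V(R\phi,R\delta)$ is a retract of the bijection $R\colon W(n\,T\phi,\gamma)\to V(m\,TR\phi,R\gamma)$. It is therefore a bijection, and Lemma~\ref{lem:kan} applies.
\end{proof}

We say that $T$ has \emph{epimorphic compositors} if each $T_\hc$ is an epimorphism in the category of horizontal morphisms and cells.

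\begin{theorem}\label{thm:main}
Let $T$ be any normal oplax double monad on $\K$. Let $J\colon A\brar B$ and $d\colon B\to M$ be morphisms of $\Alg w(T)$, and let $\eps$ define the right Kan extension of $d$ along $J$ in $\K$. Put $k=m\circ Td$ if $\mathrm w=\mathrm c$, and $k=d\circ b$ otherwise. Besides \textup{(p)}, \textup{(e)} and \textup{(l)}, consider the condition
\begin{enumerate}
\item[\textup{(s)}] $\mu_J$ is right $k$-semi-exact.
\end{enumerate}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\mathrm w=\mathrm c$ and \textup{(p)} holds then $\eta_J$ is right $k$-exact, and \textup{(s)} implies \textup{(l)}.
\item If $\mathrm w=\mathrm l$ and \textup{(e)} holds then $\eta_J$ is right $k$-exact, and \textup{(s)} implies \textup{(l)}.
\item If $\mathrm w=\mathrm{ps}$ then \textup{(p)}, \textup{(e)} and \textup{(s)} together imply \textup{(l)}, while \textup{(l)} implies that \textup{(p)} and \textup{(e)} are equivalent.
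\end{enumerate}
If $\eps$ is pointwise right Kan and $T$ has epimorphic compositors, then the same implications hold between the pointwise forms of \textup{(p)}, \textup{(e)}, \textup{(s)} and \textup{(l)}.
\end{theorem}
\begin{proof}
We prove (a) and (b) together. Put $\gamma=n\,T\eps$ in case (a) and $\gamma=\eps j$ in case (b). In both cases $\gamma$ is right Kan, with $R\gamma=k$.

\emph{The structure cell.} By Lemma~\ref{lem:kan} there is exactly one $2$-cell
\[ \bar\eps\colon\eps j\Rar\gamma\quad\text{in case (a)},\qquad \bar\eps\colon n\,T\eps\Rar\gamma\quad\text{in case (b)}, \]
with $R\bar\eps=\bar d$. Write $\bar r=L\bar\eps$. By Proposition~\ref{prop:W}, $\eps$ has at most one lift, and it has one precisely if $\bar\eps$ satisfies \eqref{eq:colax}, respectively \eqref{eq:lax}.

\emph{Exactness of $\eta_J$.} We apply Proposition~\ref{prop:unit}. In case (a) take $\tau=\bar n\,T^2\eps$. By \eqref{eq:unit},
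\[ \tau\eta_{TJ}\cdot\hat n\gamma=(\bar n\eta_{TN}\cdot\hat nn)\,T\eps=\id. \]
In case (b) take $\tau=\eps\bar\jmath\cdot\bar\eps\,Tj$. By the unit axiom for $d$ and \eqref{eq:unit},
\[ R(\tau\eta_{TJ}\cdot\hat n\gamma)=d\bar b\eta_{TB}\cdot(\bar d\eta_B\cdot\hat md)b=d(\bar b\eta_{TB}\cdot\hat bb)=\id. \]
So $\gamma\eta_J$ is right Kan in both cases. Every right Kan cell $TJ\to N$ with vertical target $k$ is isomorphic to $\gamma$, so $\eta_J$ is right $k$-exact.

\emph{The coherence axioms.} The two sides of the unit axiom for $\bar\eps$ are parallel $2$-cells with target $\gamma\eta_J$. The two sides of its associativity axiom are parallel $2$-cells with target $\gamma\mu_J$. For each axiom the two sides have the same $R$-image, because $\bar d$ satisfies that axiom. Now $\gamma\eta_J$ is cancellable by the previous step, and $\gamma\mu_J$ is cancellable by (s). Both axioms follow from Lemma~\ref{lem:kan}. In the pointwise case $\gamma$ is pointwise right Kan, so the pointwise form of (s) suffices here.

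\emph{The universal property.} Let $\phi\colon J\to N$ be a $T$-cell with vertical target $d$. Its factorisation through $\eps$ in $\K$ is a $2$-cell $\alpha\colon\phi\Rar\eps$ with $R\alpha=\id$. The two sides of the algebra $2$-cell axiom for $\alpha$ have target $\gamma$ and $R$-image $\bar d$, so they coincide. Thus $L\alpha$ is a $T$-cell, which proves (l).

\emph{The pointwise universal property.} Let $H\colon C\brar A$ be a horizontal $T$-morphism, and let $\phi\colon H\hc J\Rar1_M$ be a $T$-cell with vertical sides $s$ and $d$. In $\K$ it factors uniquely as $\phi'\hc\eps$. The $T$-cell axiom for $\phi'$ is the equation $\xi=\zeta$, where
\begin{align*}
\xi&=\bar s\hc(1_m\circ T\phi'),&\zeta&=(\phi'\circ\bar H)\hc\bar r&&\text{in case (a)},\\
\xi&=\bar s\hc(\phi'\circ\bar H),&\zeta&=(1_m\circ T\phi')\hc\bar r&&\text{in case (b)}.
\end{align*}
Naturality of the compositor gives $T\phi=(T\phi'\hc T\eps)\circ T_\hc$. Since $\bar\eps$ is a $2$-cell, $\bar r\hc\gamma$ equals $(\eps\circ\bar J)\hc\bar d$ in case (a) and $(1_m\circ T\eps)\hc\bar d$ in case (b). Substituting these in the $T$-cell axiom for $\phi$ turns it into
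\[ (\xi\hc\gamma)\circ T_\hc=(\zeta\hc\gamma)\circ T_\hc. \]
Cancelling the epimorphism $T_\hc$, and then the pointwise right Kan cell $\gamma$, we get $\xi=\zeta$.

\emph{Part (c).} Assume (p), (e) and (s). Part (b) lifts $\eps$ to $\Alg l(T)$. The $2$-cell $\bar\eps\colon n\,T\eps\Rar\eps j$ connects right Kan cells and lies over the invertible $\bar d$, so it is invertible by Lemma~\ref{lem:kan}. Hence the lift lies in $\Alg{ps}(T)$. It keeps its universal property there, because $\Alg{ps}(T)$ contains all $T$-cells between pseudo morphisms. Finally, (l) provides an invertible $2$-cell $n\,T\eps\cong\eps j$, so that (p) and (e) are equivalent by Lemma~\ref{lem:kan}. Both arguments apply equally to the pointwise forms.
\end{proof}

Condition (s) was used only once. Thus, under the other hypotheses, (l) is \emph{equivalent} to the associativity axiom for $\bar r$.

\begin{remark}\label{rem:virtual}
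Proposition~\ref{prop:unit} and the first four steps above use only that $R$ is a $2$-functor commuting with $2$-monads. They therefore also apply to a monad on an augmented virtual double category \cite{K19} and a path of $\ell\geq1$ horizontal $T$-morphisms. As objects of $W$ one takes the paths of length $\ell$ and the empty paths. Its morphisms are the paths of $\ell$ cells with unary source and target, the cells from paths of length $\ell$ to empty paths, and the vertical morphisms. Its $2$-cells are the compatible families of vertical cells. So in that setting too the coherence of the lift requires no hypothesis on the unit.
\end{remark}

\begin{corollary}\label{cor:kz}
Condition \textup{(s)} holds automatically, in both forms, if the $2$-monad $W(T)$ is lax-idempotent or colax-idempotent.
\end{corollary}
\begin{proof}
In either case $\mu_J$ has a right adjoint $\rho$ in $W(\K)$, namely $\eta_{TJ}$ or $T\eta_J$; see \cite{Ko,KL}. Taking mates gives bijections $W(\phi,\gamma\mu_J)\cong W(\phi\rho,\gamma)$, which $R$ carries to the analogous bijections in $V(\K)$. By Lemma~\ref{lem:kan}, $\gamma\mu_J$ is right Kan whenever $\gamma$ is.
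\end{proof}

\begin{example}\label{ex:products}
Let $T$ be the double monad for finite products on $\Prof$; compare \cite{K14}. The objects of $TA$ are finite sequences of objects of $A$, and
\[ TJ(\underline x,\underline y)=\prod_p\coprod_i J(x_i,y_p). \]
It is normal, and it is pseudo because finite products of sets preserve coends in each variable. Each element of $TJ(\mu X,\underline y)$ is the image under $\mu_J$ of an element of $T^2J(X,T\eta\,\underline y)$. So $\mu_J$ satisfies the weak Beck-Chevalley condition, and the pointwise part of Theorem~\ref{thm:intro} applies to all lax $T$-algebras.

The unit is not even semi-exact. For the profunctor $J\colon1\brar\emptyset$ we have $T\emptyset=1$, and all values of $TJ$ are singletons. For any $z\in M$ the cell $\gamma\colon TJ\Rar1_M$ constant at $\id_z$ is pointwise right Kan. But $\gamma\circ\eta_J$ is the empty cone on $z$, which is cancellable only if $z$ is subterminal.
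\end{example}

\subsection{A converse.}
For a pseudo algebra $M$ with enough Kan extensions, lifting can be characterised with no exactness hypothesis. The implication (i)~$\Rar$~(ii) below is essentially known; compare Theorem~7.7 of \cite{K19} and Theorem~2.4.4 of \cite{We}. The new part is its converse.

\begin{theorem}\label{thm:converse}
Let $T$ be any normal oplax double monad on $\K$, and let $\J$ be a class of horizontal morphisms of $\K$ that is closed under $T$. Let $M$ be a pseudo $T$-algebra such that, in $\K$, all right Kan extensions into $M$ along members of $\J$ exist. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $1_m\circ T\eps$ is right Kan for each right Kan cell $\eps\colon J\Rar1_M$ with $J\in\J$;
\item \textup{(l)} holds for all colax morphisms into $M$ and all horizontal $T$-morphisms whose underlying morphism lies in $\J$.
\end{enumerate}
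The same holds for pointwise extensions if $T$ has epimorphic compositors.
\end{theorem}
\begin{proof}
The proof is the same in both cases. Assume (i). Then $\gamma=n\,T\eps$ is right Kan, and so is $n\,T\gamma$, because $TJ\in\J$. Since $\bar n\,T^2\eps\colon n\,T\gamma\Rar\gamma\mu_J$ is invertible, (s) holds, and Theorem~\ref{thm:main}(a) gives (ii).

Assume (ii), and let $\eps\colon J\to N$ be right Kan in $\K$, with $J\in\J$ and $R\eps=d$. The free $W(T)$-algebra $TJ$ is a horizontal $T$-morphism. Let $\phi\colon TJ\to N$ be any $T$-cell. By Lemma~\ref{lem:free} for $W(T)$, algebra $2$-cells $\phi\Rar\eps^\sharp$ correspond to $2$-cells $\phi\eta_J\Rar\eps$. By Lemma~\ref{lem:kan} these correspond to $2$-cells $R(\phi\eta_J)\Rar d$. By Lemma~\ref{lem:free} for $V(T)$, these in turn correspond to algebra $2$-cells $R\phi\Rar d^\sharp$. The composite bijection is $R$, so $\eps^\sharp=n\,T\eps$ is right Kan in $\Alg c(T)$.

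By hypothesis $\K$ contains a (pointwise) right Kan cell $\gamma\colon TJ\to N$ with $R\gamma=d^\sharp$, and by (ii) it lifts to a right Kan cell of $\Alg c(T)$. Hence $\gamma\cong n\,T\eps$, and $n\,T\eps$ is (pointwise) right Kan in $\K$.
\end{proof}

\section{Necessity of the hypotheses}
We work in $\Prof^3$. Like $\Prof$, it is an equipment with opcartesian tabulations.

\subsection{The monads $T_\nu$.}
Let $\nu\colon F\Rar G$ be a double transformation between normal oplax double endofunctors of $\Prof$. For a triple $X=(X_0,X_1,X_2)$ of categories, functors, profunctors or cells, put
\[ T_\nu X=(X_0,\ X_1+FX_0,\ X_2+X_1+GX_0). \]
This defines a normal oplax double functor, which is pseudo if $F$ and $G$ are. We have
\[ T_\nu^2X=\bigl(X_0,\ (X_1+FX_0)+FX_0,\ (X_2+X_1+GX_0)+(X_1+FX_0)+GX_0\bigr). \]
Call the summand $FX_0$ of the last coordinate \emph{exceptional}. Let $\mu$ map it to $GX_0$ by $\nu$, and map every other summand identically to the summand of the same name. Let $\eta$ consist of the first injections. Both sides of each monad axiom act on summands by this same rule, so $T_\nu$ is a double monad. Its unit is right exact and pointwise right exact, by Example~\ref{ex:prof}.

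We use only lax algebras of the following kind. Given
\[ f\colon FX_0\to X_1,\qquad h\colon X_1\to X_2,\qquad g\colon GX_0\to X_2,\qquad\theta\colon hf\Rar g\nu, \]
let $(X_0,X_1,X_2;f,h,g;\theta)$ have structure map $(\id,[\id,f],[\id,h,g])$ and identity unitor. Its associator is $\theta$ on the exceptional summand and the identity elsewhere. The axioms \eqref{eq:unit} hold because $\eta_{TX}$ and $T\eta_X$ miss the exceptional summand. Both sides of the associativity axiom equal $\theta$ on the three summands $FX_0$ of the last coordinate of $T_\nu^3X$, and are identities elsewhere.

For a lax or colax morphism $d$ between such algebras, the unit axiom says that $\bar d$ is the identity on the first summands. This leaves three components $\bar d_f$, $\bar d_h$ and $\bar d_g$. Associativity is automatic except on the exceptional summand, where it reads
\begin{align}
\theta\,Fd_0\cdot h\bar d_f\cdot\bar d_hf&=\bar d_g\nu\cdot d_2\theta&&\text{(colax case)},\label{eq:C}\\
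d_2\theta\cdot\bar d_hf\cdot h\bar d_f&=\bar d_g\nu\cdot\theta\,Fd_0&&\text{(lax case)}.\label{eq:L}
\end{align}
Likewise a horizontal $T_\nu$-morphism $A\brar B$ is a triple $J$ with cells $f_J$, $h_J$ and $g_J$ such that $(\theta_A,\theta_B)$ is a $2$-cell $h_Jf_J\Rar g_J\nu_{J_0}$. The $T$-cell axiom splits into three equations, one for each of $f$, $h$ and $g$.

\subsection{The multiplication.}
We regard the group $\mathbb Z/2=\{1,\sigma\}$ as a category with one object.

\begin{example}\label{ex:mu}
Let $F=\id$, let $G$ be constant at the terminal category, and let $\nu$ be the unique transformation. Each of
\[ A=(1,1,1),\qquad B=(\emptyset,1,1),\qquad M=(1,1,\mathbb Z/2) \]
has a unique strict algebra structure, and $J=(\emptyset,1_1,1_1)$ is a horizontal $T_\nu$-morphism $A\brar B$. Give the unique triple $d\colon B\to M$ the structure $\bar d_h=\sigma$, $\bar d_g=1$. This is a pseudo morphism, hence also a lax and a colax one, since \eqref{eq:L} is vacuous for $B_0=\emptyset$.

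A cell $J\Rar1_M$ is an element of $\mathbb Z/2$. The cell $\eps=1$ is pointwise right Kan and satisfies the pointwise forms of (p) and (e). Indeed, in all three cells concerned, the first two coordinates have terminal target and the last consists of unit cells.

For any lax or colax $s\colon A\to M$, equation \eqref{eq:C} or \eqref{eq:L} gives $\bar s_h=\bar s_g$. A $T$-cell $J\Rar1_M$ with vertical sides $s$ and $d$ would force $\bar s_h=\sigma$ and $\bar s_g=1$. So there is no such $T$-cell, and for each $\mathrm w$ the morphism $d$ has no right Kan extension along $J$ in $\Alg w(T_\nu)$.
\end{example}

\begin{remark}
Theorem~\ref{thm:converse} does not extend to lax algebras $M$. In the example above take $M=(1,1,Z;\id,0,z;0)$ instead, where $Z$ is a skeleton of finite pointed sets, $0$ is its zero object and $z\neq0$. Let $\J$ consist of the triples of finite profunctors between finite categories. By Example~\ref{ex:prof} the pointwise form of (i) holds. Take the colax morphism $d$ with $d_2=z$ and $\bar d_g=\id$. A lift of its extension $r$, which has $r_2=z$, must have $\bar r_g=\id$. Then \eqref{eq:C} gives $0=\id_z$, which is false.
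\end{remark}

For $T_\nu$, every failure of semi-exactness produces a counterexample.

\begin{theorem}\label{thm:necessity}
Let $F$ and $G$ be normal pseudo double functors. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item each $\nu_K$ satisfies the weak Beck-Chevalley condition;
\item each multiplication cell $\mu_J$ of $T_\nu$ is pointwise right semi-exact;
\item in $\Alg c(T_\nu)$ the pointwise form of \textup{(p)} always implies that of \textup{(l)};
\item in $\Alg l(T_\nu)$ the pointwise form of \textup{(e)} always implies that of \textup{(l)}.
\end{enumerate}
\end{theorem}
\begin{proof}
Examples~\ref{ex:prof} and \ref{ex:wbc} show that (i) implies (ii). Theorem~\ref{thm:main} shows that (ii) implies (iii) and (iv). Suppose that (i) fails for $K\colon C\brar D$. We refute both (iii) and (iv).

\emph{Reduction to a conjoint.} Put $K_x=K(x,-)$ for $x\in C$, and $K_y=D(y,-)$ for $y\in D$. Let $E$ have as objects those of $C$ and of $D$, with $E(z,z')=\Nat(K_{z'},K_z)$. There are evident functors $p\colon C\to E$ and $i\colon D\to E$. By the Yoneda lemma $E(z,i-)\cong K_z$. It follows that $i$ is full and faithful, and that $K$ is the restriction along $p$ of $i^*=E(-,i-)$. It also follows that the cartesian cell $\pi\colon i^*\Rar1_E$ is pointwise right Kan.

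Lax double functors between equipments preserve cartesian cells; see \cite{Sh} or Proposition~3.7 of \cite{K15}. Hence $\nu_K$ is a restriction of $\nu_{i^*}$, which therefore also fails the weak Beck-Chevalley condition. For the same reason $Gi$ is full and faithful, and $F\pi$ and $G\pi$ identify $F(i^*)$ and $G(i^*)$ with $FE(-,Fi-)$ and $GE(-,Gi-)$. Under these identifications $\nu_{i^*}$ is the action of $\nu_E$ on morphisms.

For $X\in FE$, call $u\colon\nu X\to Gi\,y$ \emph{$X$-decomposable} if $u=Gi(v)\circ\nu(U)$ for some $U\colon X\to Fi\,Y$ and $v\colon\nu Y\to y$. We have shown that there are an object $X'\in FE$ and a morphism $u'\colon\nu X'\to Gi\,y'$ that is not $X'$-decomposable. If $X=Fi\,Y$ then every $u$ is $X$-decomposable, with $U=\id$, because $Gi$ is full.

\emph{Three functors into pointed sets.} We write $0$ for a fixed singleton, for functors constant at it, and for maps constant at the base point. Let $q\colon GD\to\Set_*$ be obtained from $GE(\nu X',Gi-)$ by adjoining a base point and identifying all $X'$-decomposable morphisms with it. Define $g\colon GE\to\Set_*$ by
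\[ g(z)=\Nat\bigl(GE(z,Gi-),q\bigr). \]
Since $Gi$ is full and faithful we have $g\,Gi\cong q$, and for $u\colon z\to Gi\,y$ the map $g(u)$ becomes evaluation at $u$. So $1_g\circ G\pi$ is pointwise right Kan.

Let $t(X)\subseteq g(\nu X)$ consist of the transformations that send all $X$-decomposable morphisms to the base point. This defines a subfunctor $\theta\colon t\Rar g\nu$. Each $t(Fi\,Y)$ is a singleton, so after replacing $t$ by an isomorphic functor we may assume that $t\,Fi=0$. The quotient map onto $q$ lies in $t(X')$ and does not send $u'$ to the base point. Hence $\theta\neq0$. Let $Z\subset\Set_*$ be a small full subcategory containing $0$ and the values of $g$ and $t$.

\emph{The algebras.} Put
\[ P=(E,Z,Z;t,\id,g;\theta),\qquad Q=(E,Z,Z;0,\id,g;0),\qquad B=(D,Z,Z;0,\id,g\,Gi;0). \]
Since $t\,Fi=0$, the triple $d=(i,\id,\id)$ is a strict morphism both $B\to P$ and $B\to Q$. The triple $J=(i^*,1_Z,1_Z)$ is a horizontal $T_\nu$-morphism $P\brar B$, with cells $1_t\circ F\pi$, $\id$ and $1_g\circ G\pi$; its axiom is the naturality of $\theta$. With $0$ in place of $t$, it is also one $Q\brar B$. The cell $\eps=(\pi,\id,\id)$ is pointwise right Kan, with vertical sides $r=\id$ and $d$.

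For (iii) take $A=P$ and $M=Q$. For (iv) take $A=Q$ and $M=P$. The summands of $n\,T_\nu\eps$ in the first case, and of $\eps j$ in the second, are $\pi$, unit cells, $1_0\circ F\pi$ and $1_g\circ G\pi$. All of these are pointwise right Kan, so (p), respectively (e), holds.

Suppose that a structure $\bar r$ makes $\eps$ a $T$-cell. On the summand $G(i^*)$ this means $\bar r_g\hc(1_g\circ G\pi)=1_g\circ G\pi$, so $\bar r_g=\id$. Now consider \eqref{eq:C} for $r$ in the first case, and \eqref{eq:L} in the second. The left-hand side contains the associator of $Q$ as a factor, so it is $0$. The right-hand side is $\theta$. This contradicts $\theta\neq0$, so (l) fails.
\end{proof}

\begin{example}
These conditions are strictly weaker than exactness. Let $FA$ be $A$ with two new objects, each receiving a unique morphism from each old object. Extend a profunctor $K$ to $FK$ by one element from each old object to each new one, and one from each new object to its counterpart. This is a normal pseudo double functor. Let $G$ be constant at $1$.

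Each $FK(x,-)$ has an element, so (i) holds. Now take $K\colon1\brar\emptyset$ and $z\in M$. At the old object, the cell $1_z\circ\nu_K$ is the cone $z\leftarrow z\to z$ of identities. This is a limit only if $z$ is subterminal, so the multiplication of $T_\nu$ is not pointwise right exact.
\end{example}

\subsection{The compositors.}
Finally let $F$ be constant at the empty category, and write $T_G$ for $T_\nu$. The exceptional summand is then empty. So the unit and multiplication of $T_G$ are right exact and pointwise right exact, and \eqref{eq:C} and \eqref{eq:L} are vacuous. We take all middle coordinates to be empty, and write algebras as $(X_0,X_2;g)$.

\begin{example}\label{ex:support}
Let $GA=1$ for non-empty $A$, and $G\emptyset=\emptyset$. Let $GK=1_1$ if $K$ has an element, and let $GK$ be empty otherwise. If $H\hc K$ has an element then so do $H$ and $K$, so $G$ is a normal oplax double functor.

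Let $A_0=\{x,x'\}$ be discrete and $B_0=C_0=1$. Let $J_0\colon A_0\brar1$ have a single element, at $x$, and let $H_0\colon1\brar A_0$ have a single element, at $x'$. Then $GH_0=GJ_0=1_1$, while $G(H_0\hc J_0)$ is empty. With $1$ or $1_1$ as last coordinate we obtain strict algebras and horizontal $T_G$-morphisms $H\colon C\brar A$ and $J\colon A\brar B$. Let $M=(1,\mathbb Z/2)$, and let $d\colon B\to M$ be the strict morphism.

As in Example~\ref{ex:mu}, the cell $\eps=1$ satisfies the pointwise forms of (p) and (e). Its only lift has $\bar r_g=1$. Let $s\colon C\to M$ be the pseudo morphism with $\bar s_g=\sigma$, and let $\phi'=1\colon H\Rar1_M$ have vertical sides $s$ and $r$. Then $\phi'\hc\eps$ is a $T$-cell, because $G(H_0\hc J_0)$ is empty. But the $T$-cell axiom for $\phi'$ reads $\sigma=1$. So the pointwise form of (l) fails for each $\mathrm w$. In particular, contrary to Remark~5.8 of \cite{K15}, opcartesian tabulations cannot replace a hypothesis on the compositors.
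\end{example}

\begin{proposition}\label{prop:compositors}
Let $G$ be a normal oplax double endofunctor of $\Prof$ that preserves full and faithful functors. In $\Alg l(T_G)$ the pointwise form of \textup{(e)} always implies that of \textup{(l)} if and only if all compositors of $G$ are componentwise surjective.
\end{proposition}
\begin{proof}
If they are surjective then $T_G$ has epimorphic compositors, and Theorem~\ref{thm:main} applies. Conversely, suppose that for $H_0\colon C_0\brar A_0$ and $J_0\colon A_0\brar B_0$ the image $I$ of $G_\hc$ is a proper subprofunctor of $K=GH_0\hc GJ_0$. Choose $z'\in GC_0$ with $I(z',-)\neq K(z',-)$.

Let $q\colon GB_0\to\Set_*$ be obtained from $K(z',-)$ by adjoining a base point and collapsing $I(z',-)$ to it. Put $g(x)=\Nat(GJ_0(x,-),q)$. Let $t(z)$ consist of the transformations $K(z,-)\to q$ that send $I(z,-)$ to the base point. Let $s_0\colon C_0\to M_0$ freely adjoin a terminal object $\top$. Since $Gs_0$ is full and faithful, right Kan extension gives a functor $g'\colon GM_0\to\Set_*$ with an isomorphism $\bar s_g\colon g'\,Gs_0\cong t$. Let $Z\subset\Set_*$ be a small full subcategory containing the values of $q$, $g$, $t$ and $g'$.

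Evaluation is a pointwise right Kan cell $\chi\colon GJ_0\Rar1_Z$ with vertical sides $g$ and $q$. So the evaluation cell $K\Rar1_Z$, with vertical sides $t$ and $q$, factors as $\delta\hc\chi$. We have $(\delta\hc\chi)\circ G_\hc=0$ by the definition of $t$. We have $\delta\neq0$ because $t(z')$ contains the quotient map onto $q$.

Consider the algebras $A=(A_0,Z;g)$, $B=(B_0,Z;q)$, $C=(C_0,Z;t)$ and $M=(M_0,Z;g')$, and the horizontal morphisms $J=(J_0,1_Z;\chi)$ and $H=(H_0,1_Z;\delta)$. Take the lax morphisms $d=(\top,\id)\colon B\to M$ with $\bar d_g=0$, and $s=(s_0,\id)\colon C\to M$ with structure $\bar s_g$. Writing $!$ for cells consisting of maps into $\top$, the cell $\eps=(!,\id)$ is pointwise right Kan, with vertical source $r=(\top,\id)$. Condition (e) holds because $\chi$ is pointwise right Kan, and any lift has $\bar r_g=0$.

Let $\phi'=(!,\id)\colon H\Rar1_M$ have vertical sides $s$ and $r$. The $T$-cell axiom for $\phi'\hc\eps$ reads $0=\bar s_g\hc\bigl((\delta\hc\chi)\circ G_\hc\bigr)$, which holds. That for $\phi'$ reads $0=\bar s_g\hc\delta$, which fails because $\bar s_g$ is invertible. So the lift of $\eps$ is not pointwise right Kan.
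\end{proof}

\begin{thebibliography}{99}
\bibitem{FP} T.~Fritz and P.~Perrone, \emph{A criterion for Kan extensions of lax monoidal functors}, arXiv:1809.10481.
\bibitem{Ga} R.~Garner, \emph{The Vietoris monad and weak distributive laws}, Appl. Categ. Structures 28 (2020), 339--354.
\bibitem{Ge} E.~Getzler, \emph{Operads revisited}, in: Algebra, Arithmetic, and Geometry, Vol.~I, Progr. Math. 269, Birkh\"auser, 2009, 675--698.
\bibitem{KL} G.~M.~Kelly and S.~Lack, \emph{On property-like structures}, Theory Appl. Categ. 3 (1997), 213--250.
\bibitem{Ko} A.~Kock, \emph{Monads for which structures are adjoint to units}, J. Pure Appl. Algebra 104 (1995), 41--59.
\bibitem{K15} S.~R.~Koudenburg, \emph{Algebraic Kan extensions in double categories}, Theory Appl. Categ. 30 (2015), 86--146; arXiv:1406.6994.
\bibitem{K14} S.~R.~Koudenburg, \emph{Left Kan extensions that are algebraic over colax-idempotent $2$-monads}, arXiv:1412.3760.
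\bibitem{K19} S.~R.~Koudenburg, \emph{A double-dimensional approach to formal category theory}, arXiv:1511.04070.
\bibitem{MT} P.-A.~Melli\`es and N.~Tabareau, \emph{Free models of $T$-algebraic theories computed as Kan extensions}, preprint, 2008.
\bibitem{MSV} L.~Moser, M.~Sarazola and P.~Verdugo, \emph{A 2Cat-inspired model structure for double categories}, arXiv:2004.14233.
\bibitem{Sh} M.~Shulman, \emph{Framed bicategories and monoidal fibrations}, Theory Appl. Categ. 20 (2008), 650--738.
\bibitem{We} M.~Weber, \emph{Algebraic Kan extensions along morphisms of internal algebra classifiers}, arXiv:1511.04911.
\end{thebibliography}

\end{document}
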